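\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Coarse Lipschitz copies of $\ell^1$]{Coarse Lipschitz copies of $\ell^{1}$ in mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Tang found the condition under which every subsequence of the basis of a mixed Tsirelson space $T[(\theta_n,\cF_n)_{n=1}^\infty]$ spans a space with $\ell^1$-spreading models of higher order. We show that the same condition produces the whole of $\ell^1$ at large distances: every $\ell^1$-sum of finite dimensional spaces admits a coarse Lipschitz embedding into each of these subspaces. The conclusion also holds for every infinite dimensional subspace of Schlumprecht's space and of the Gowers--Maurey space. It follows that all these spaces coarsely contain Hilbert space, and indeed every Banach space with an unconditional basis and finite cotype.
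\end{abstract}
\maketitle

\section{Preliminaries}

Schlumprecht's space $S$ \cite{S} and the mixed Tsirelson spaces of Argyros and Deliyanni \cite{AD} exclude $\ell^1$, although they contain its finite dimensional pieces in abundance. Much work has gone into measuring how close they come to containing it. Kutzarova and Lin \cite{KL} found an $\ell^1$-spreading model in $S$. Argyros, Deliyanni and Manoussakis \cite{ADM} obtained $\ell^1$-spreading models of order $\omega$ in a class of mixed Tsirelson spaces. Leung and Tang \cite{LT} then isolated a condition $(\dagger)$ that decides whether spreading models of higher order occur in the span of every subsequence of the basis. We prove that $(\dagger)$ yields a copy of $\ell^1$ itself, provided that the copy may be nonlinear and that small distances are ignored. The method also applies to every infinite dimensional subspace of $S$ and of the space $GM$ of Gowers and Maurey \cite{GM}, which has no unconditional basic sequence.

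A map $f$ between Banach spaces is a \emph{coarse embedding} if
\[
\rho_1(\|x-y\|)\le\|f(x)-f(y)\|\le\rho_2(\|x-y\|)
\]
for nondecreasing real functions $\rho_1,\rho_2$ that tend to infinity. It is a \emph{coarse Lipschitz embedding} if both functions can be taken affine. Ribe \cite{R} discovered that $\ell^1$ has a coarse Lipschitz embedding into a reflexive space. Johnson, Lindenstrauss and Schechtman \cite[Section 5]{JLS} extended his method to unconditional sums of spaces with suitable convexity and concavity, among them the convexified Tsirelson spaces. Ostrovskii \cite{O} embedded $\ell^2$ coarsely into every space with an unconditional basis and finite cotype. These constructions rest on Mazur maps and their relatives, which require finite cotype. No infinite dimensional subspace of $S$ or $GM$ has finite cotype. The difficulty is a real one, since Baudier, Lancien and Schlumprecht \cite{BLS} proved that Tsirelson's original space contains no coarse copy of any $\ell^p$. Braga \cite{Br} gave restrictions on coarse embeddings between convexified Schlumprecht spaces. To our knowledge, it was not known whether any $\ell^p$ embeds coarsely into $S$ or $GM$.

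We now fix the notation. Scalars are real. For an infinite $M\subseteq\N$, the symbols $[M]$ and $[M]^{<\infty}$ stand for its infinite and its finite subsets. A family of finite subsets of $\N$ is \emph{regular} if it is compact, closed under subsets, and closed under moving elements to the right. Nonempty sets $E_1<\dots<E_k$ are \emph{$\cF$-admissible} if their minima form a member of $\cF$. For regular $\cF$ and $\cG$, the regular family $\cF[\cG]$ consists of the unions of $\cF$-admissible sequences of members of $\cG$. The family $(\cF)^k$ consists of the unions of at most $k$ successive members of $\cF$. Let $\cA_n$ be the family of sets with at most $n$ elements. The Schreier families \cite{AA} are given by $\cS_0=\cA_1$, $\cS_1=\{F:|F|\le\min F\}$ and $\cS_{r+1}=\cS_1[\cS_r]$. At a countable limit ordinal $r$ one fixes $r_k\uparrow r$ and lets $F\in\cS_r$ when $F\in\cS_{r_k}$ for some $k\le\min F$.

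The index $\iota(\cF)$ is the ordinal at which the Cantor--Bendixson derivative of $\cF$ equals $\{\emptyset\}$. We use the standard relations
\[
\iota((\cS_r)^k)=\omega^r\cdot k,\qquad \iota(\cF[\cG])\le\iota(\cG)\cdot\iota(\cF),
\]
together with the following consequence of Gasparis' dichotomy. All three are recorded in \cite[Section 1]{LT}.

\begin{theorem}\label{G}\emph{\cite{G}}
If $\cF$ and $\cG$ are regular and $\iota(\cF)<\iota(\cG)$, then every infinite subset of $\N$ has an infinite subset $M$ with $\cF\cap[M]^{<\infty}\subseteq\cG$.
\end{theorem}

Let $(\theta_n)$ be a null sequence in $(0,1)$ and let $(\cF_n)$ be regular families. The space $T[(\theta_n,\cF_n)_n]$ is the completion of $c_{00}$ in the norm that satisfies
\[
\|x\|=\max\Bigl\{\|x\|_{c_0},\ \sup_n\sup\theta_n\sum_i\|E_ix\|\Bigr\},
\]
where $(E_i)$ runs over the $\cF_n$-admissible sequences and $Ex$ is the restriction of $x$ to $E$. Its unit vector basis $(e_k)$ is $1$-unconditional.

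An \emph{admissible tree} is a finite rooted tree whose nodes are nonempty finite subsets of $\N$. Each node $E$ other than a leaf carries an integer $n$, and its immediate successors form an $\cF_n$-admissible sequence of subsets of $E$. The \emph{history} $h=(n_1,\dots,n_s)$ of a node $E$ lists the integers carried by its proper ancestors, starting from the root. Its \emph{tag} is $t(E)=\theta_h=\theta_{n_1}\cdots\theta_{n_s}$. For each $t>0$, only finitely many histories satisfy $\theta_h>t$. Put $\cF_\emptyset=\cS_0$ and $\cF_{(h,n)}=\cF_h[\cF_n]$. The nodes with history $h$ are $\cF_h$-admissible, and
\begin{equation}\label{low}
\|x\|\ge\theta_h\sum_i\|E_ix\|\quad\text{whenever $(E_i)$ is $\cF_h$-admissible.}
\end{equation}
The norm of a nonzero $x\in c_{00}$ is the maximum of $\sum t(\{p\})|x(p)|$, summed over the leaves, among the admissible trees whose nodes lie in $\operatorname{supp}x$ and whose leaves are singletons.

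Finally, let
\[
Z=\Bigl(\bigoplus_{b=1}^\infty\ell^\infty_b\Bigr)_{\ell^1}.
\]
Every $\ell^1$-sum of a sequence of finite dimensional spaces embeds linearly into $Z$. We identify $\ell^1$ with the set of $x=(x_b)\in Z$ for which each $x_b$ is a multiple of the first unit vector. The Lebesgue measure of $U\subseteq(0,\infty)$ is written $|U|$.

\section{Coarse Lipschitz copies of $\ell^1$}

Let $X=T[(\theta_n,\cF_n)_{n=1}^\infty]$ and $\alpha_n=\iota(\cF_n)$. As in \cite{LT}, suppose that $(\theta_n)$ is nonincreasing and that $1<\alpha_n<\sup_k\alpha_k=\omega^{\omega^\xi}$ for all $n$, where $0<\xi<\omega_1$. Write $\ell(\alpha)$ for the leading exponent in the Cantor normal form of $\alpha$, so that $\ell(\alpha\beta)=\ell(\alpha)+\ell(\beta)$. With $\max\emptyset=0$, put
\[
\gamma(\varepsilon,m)=\max\{\ell(\alpha_{n_s}\cdots\alpha_{n_1}):\varepsilon\theta_{n_1}\cdots\theta_{n_s}>\theta_m\}.
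\]
The condition of Leung and Tang reads
\begin{equation}
\exists\,\varepsilon>0\quad\forall\,\beta<\omega^\xi\quad\exists\,m\in\N:\qquad\gamma(\varepsilon,m)+2+\beta<\ell(\alpha_m).\tag{$\dagger$}
\end{equation}

\begin{theorem}\emph{\cite{LT}}
Condition $(\dagger)$ holds if and only if $[(e_k)_{k\in M}]$ contains an $\ell^1$-$\cS_{\omega^\xi}$-spreading model for every $M\in[\N]$.
\end{theorem}

Such a spreading model reproduces the $\ell^1$ norm on the vectors whose supports lie in one compact family. Our main result places no restriction on supports.

\begin{theorem}\label{main}
Suppose that $(\dagger)$ holds and that $M\in[\N]$. Then $Z$ admits a coarse Lipschitz embedding into $[(e_k)_{k\in M}]$. Moreover, for every $\varepsilon>0$ there is a map $f$ from the unit ball of $\ell^1$ into $[(e_k)_{k\in M}]$ such that
\[
\bigl|\,\|f(x)-f(y)\|-\|x-y\|\,\bigr|\le\varepsilon\quad\text{for all }x,y.
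\]
\end{theorem}

With Section 3 in mind, we work with two mixed Tsirelson norms, $\|\cdot\|_-$ for lower estimates and $\|\cdot\|_+$ for upper estimates. They need not satisfy the assumptions just made on $X$. Trees, histories and tags refer to $\|\cdot\|_+$.

Call a history \emph{$(\sigma,u)$-short} if it is a concatenation $h'h''$, where $\theta_{h'}>\sigma$ and either $h''$ is empty or $\theta_{h''}>u$. Call a set of integers $(\sigma,u)$-short if it is obtained by choosing one element from each of some pairwise disjoint nodes of an admissible tree, all of which have $(\sigma,u)$-short histories. The pair of norms \emph{satisfies $(*)$} if the following holds.

\begin{quote}
For all $\sigma,\delta\in(0,1)$ and $M'\in[\N]$ there are $\tau\in(0,1)$, a countable ordinal $r\ge0$, positive integers $m,n$ with $m\le\delta\tau n$, and $M\in[M']$ such that
\begin{enumerate}
\item[(a)] $\|x\|_-\ge\tau\sum_i\|E_ix\|_-$ for every $x$ and every $(\cS_r)^{6n}$-admissible sequence $(E_i)$ of subsets of $M$;
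\item[(b)] every $(\sigma,(1+\delta)\tau)$-short subset of $M$ is a union of $m$ members of $\cS_r$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{star}
If $(\dagger)$ holds and both norms equal the norm of $X$, then $(*)$ holds.
\end{lemma}

\begin{proof}
Let $\Gamma(t)$ be the maximum of $\ell(\iota(\cF_h))$ over the histories $h$ that are empty or have $\theta_h>t$. Then $\Gamma(t)<\omega^\xi$. Take $\varepsilon$ from $(\dagger)$, choose $k\ge1$ with $(1+\delta)^k\varepsilon>1$, and put $\beta=\Gamma(\sigma)+2$. By $(\dagger)$, there is $l$ with $\gamma(\varepsilon,l)+\beta\cdot k<\ell(\alpha_l)$. Let $t_i=(1+\delta)^{-i}\theta_l/\varepsilon$. Since $\Gamma(t_0)\le\gamma(\varepsilon,l)$ and $\Gamma(t_k)\ge\ell(\alpha_l)$, some $i<k$ satisfies $\Gamma(t_{i+1})>\Gamma(t_i)+\beta$. Set
\[
\tau=t_{i+1},\qquad r=\Gamma(t_i)+\Gamma(\sigma)+1.
\]
There is a nonempty history $h$ with $\theta_h>\tau$ and $\iota(\cF_h)\ge\omega^{r+1}$. In particular $\tau<1$.

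Let $m$ be the number of pairs $(h',h'')$ allowed in the definition of a $(\sigma,t_i)$-short history. A $(\sigma,t_i)$-short set is a union of $m$ sets, one from each of the families $\cF_{h'}[\cF_{h''}]$, and these families have index less than $\omega^r$. Choose $n\ge m/(\delta\tau)$. Finitely many applications of Theorem \ref{G} give $M\in[M']$ on which these $m$ families are contained in $\cS_r$ and $(\cS_r)^{6n}$ is contained in $\cF_h$. This proves (b), and (a) follows from \eqref{low}.
\end{proof}

Most of the work lies in the next proposition. Let $B$ be the set of finitely supported $x\in Z$ with $\|x\|\le1/2$.

\begin{proposition}\label{ball}
Assume $(*)$, and let $\varepsilon\in(0,1)$ and $M_0\in[\N]$. There is a map $f:B\to c_{00}$, with $f(0)=0$ and all values supported in $M_0$, such that
\[
\|f(x)-f(y)\|_-\ge\|x-y\|,\qquad\|f(x)-f(y)\|_+\le e^{\varepsilon}(3\|x-y\|+5\varepsilon).
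\]
For $x,y\in B\cap\ell^1$, the constant $3$ may be replaced by $1$.
\end{proposition}

Here is the idea. For one fixed vector $x$, we could cut its mass into many small consecutive portions, cut these again, and continue until we obtain a nested system of repeated averages in the sense of \cite{AMT}. The cuts, however, move when $x$ is perturbed. We therefore start a portion, called a window, at \emph{every} possible place, and let it fade out slowly once it has collected its share of the mass. This adds a great many redundant layers to $f(x)$. They cost almost nothing, because interlaced layers of very different complexities add up as in $c_0$. That phenomenon was discovered by Kutzarova and Lin \cite{KL} and developed in \cite{ADKM,ADM,LT}.

\subsection*{The windows}
We build a rooted tree, independent of $x$, whose elements are called \emph{windows}. A window $\kappa$ has a \emph{start} $a_\kappa\ge0$ and a \emph{width} $w_\kappa$ with $1/w_\kappa\in\N$. It is of one of four kinds: \emph{sliding}, \emph{fixed}, \emph{terminal}, or a \emph{point}. A window that is not sliding has an interval $J_\kappa=(a_\kappa,a_\kappa+w_\kappa]$, which lies in $(b-1,b]$ for some $b\in\N$. Terminal windows and points also have an \emph{index} $c_\kappa\le b$. Some windows are \emph{marked}, and a marked window that is not a point is a \emph{head}. The root is sliding and marked, with start $0$ and width $1$.

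Points have no children. When any other window $\kappa$ is processed, it receives an ordinal $r_\kappa$ and a positive integer $n_\kappa$. Put $s_\kappa=w_\kappa/n_\kappa$. The \emph{cells} of $\kappa$ are the intervals $(is_\kappa,(i+1)s_\kappa]$, $i$ an integer, that lie in $(a_\kappa,\infty)$ if $\kappa$ is sliding, and in $J_\kappa$ otherwise. The children of $\kappa$ have width $s_\kappa$ and are marked exactly when $r_\kappa=0$. They are as follows.
\begin{itemize}
\item If $\kappa$ is sliding, one sliding child starts at each integer greater than $a_\kappa$.
\item If $\kappa$ is sliding or fixed, consider each cell $J\subseteq(b-1,b]$. When $r_\kappa>0$, there is one fixed child with interval $J$. When $r_\kappa=0$, there are $b$ terminal children with interval $J$, with indices $1,\dots,b$.
\item If $\kappa$ is terminal, each cell is the interval of one child, of index $c_\kappa$. This child is terminal when $r_\kappa>0$ and is a point when $r_\kappa=0$.
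\end{itemize}
Each head $\lambda$ will also receive a number $\tau_\lambda\in(0,1)$. Let $A_\kappa$ be the product of $\tau_\lambda^{-1}$ over the heads $\lambda$ that are proper ancestors of $\kappa$. The \emph{heirs} of $\kappa$ are its marked proper descendants that have no marked window strictly between them and $\kappa$. If $\kappa$ is a head, then $A_\lambda=A_\kappa/\tau_\kappa$ for each of its heirs $\lambda$.

The windows are processed one at a time. At step $j\ge1$, take an unprocessed window $\kappa$ with least start. Put $\varepsilon_j=2^{-j}\varepsilon$ and $K_\kappa=\varepsilon^{-1/\varepsilon_j}$. Let $P$ be the largest integer assigned to a point so far, with $P=1$ if there is none. We choose a set $M_\kappa=M_j\in[M_{j-1}]$ and the data of $\kappa$ according to three cases.

If $\kappa$ is a point, let $M_j=M_{j-1}$ and assign to $\kappa$ an integer $p_\kappa\in M_j$ greater than $P$.

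If $\kappa$ is a head, choose $\sigma_\kappa\in(0,1)$ and $\delta_\kappa$ with
\begin{equation}\label{head}
2\sigma_\kappa\sum_\lambda\frac{A_\lambda}{\tau_\lambda}\le\varepsilon_j,\qquad\delta_\kappa=\frac{\varepsilon_j}{24A_\kappa K_\kappa},
\end{equation}
where $\lambda$ runs over the heads processed earlier. Apply $(*)$ to $\sigma_\kappa$, $\delta_\kappa$ and $M_{j-1}$ to obtain $\tau_\kappa,r_\kappa,m_\kappa,n_\kappa$ and $M_j$.

If $\kappa$ is unmarked, its parent $\pi$ has $r_\pi>0$. Choose $r_\kappa<r_\pi$, positive integers $m_\kappa,n_\kappa$, and $M_j$ so that
\begin{gather}
F\in\cS_{r_\pi},\ \min F\le P\ \Longrightarrow\ F\cap M_j\text{ is a union of $m_\kappa$ members of }\cS_{r_\kappa},\label{u1}\\
4(m_\kappa+1)K_\kappa s_\kappa\le2^{-j}w_\kappa,\label{u2}\\
(\cS_{r_\kappa})^{6n_\kappa}\cap[M_j]^{<\infty}\subseteq\cS_{r_\pi}.\label{u3}
\end{gather}
If $r_\pi$ is a successor, \eqref{u1} holds with $r_\kappa$ its predecessor and $m_\kappa=P$. If $r_\pi$ is a limit, take for $r_\kappa$ the $(P+1)$st term of its defining sequence, take $m_\kappa=1$, and use Theorem \ref{G}. A large $n_\kappa$ then gives \eqref{u2}, and one more use of Theorem \ref{G} gives \eqref{u3}.

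Only finitely many windows start below any given bound. Indeed, each window has finitely many such children. Along a branch, the starts of the sliding windows are strictly increasing integers, and $r_\kappa$ decreases strictly along the fixed windows and again along the terminal ones. So K\"onig's lemma applies. It follows that every window is eventually processed.

The starts occur in nondecreasing order. Hence the function $a(p_q)=a_q$, defined on the integers assigned to points $q$, is nondecreasing. Note also that every integer assigned after $\kappa$ has been processed belongs to $M_\kappa$.

\subsection*{The map}
For $x\in B$, let
\[
U_x=\bigcup_b\,(b-1,\,b-1+\|x_b\|\,],
\]
so that $|U_x|=\|x\|$. Define $g^x_c(t)=x_b(c)/\|x_b\|$ if $t\in U_x\cap(b-1,b]$ and $c\le b$, and $g_c^x(t)=0$ otherwise. Thus $\int_{b-1}^bg_c^x=x_b(c)$ for $c\le b$.

Let $\psi$ equal $1$ on $[-\infty,0]$, vanish on $[1,\infty)$, and be affine on $[0,1]$. For the root, put $\varphi^x_\kappa=1$. If $\kappa$ is not sliding, put $\varphi_\kappa^x=1_{J_\kappa}$. If $\kappa$ is sliding with parent $\pi$, put
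\[
\varphi^x_\kappa(t)=1_{(a_\kappa,\infty)}(t)\;\psi\Bigl(\frac{\log\bigl(|U_x\cap(a_\kappa,t]|/s_\pi\bigr)}{\log K_\pi}\Bigr).
\]
Let $\Phi^x_\kappa$ be the product of $\varphi_\lambda^x$ over $\kappa$ and its ancestors $\lambda$. The map is
\[
f(x)=\sum_{q\text{ a point}}A_q\Bigl(\int_0^\infty\Phi_q^x\,g^x_{c_q}\Bigr)e_{p_q}.
\]
The sum is finite because $U_x$ is bounded. From now on we fix $x,y\in B$ and write $U=U_x$, $V=U_y$ and $D=f(x)-f(y)$.

\begin{lemma}\label{lower}
$\|D\|_-\ge\|x-y\|$.
\end{lemma}

\begin{proof}
For each $b$, choose $c(b)\le b$ and a sign $\epsilon_b$ with $\epsilon_b(x_b-y_b)(c(b))=\|x_b-y_b\|$. Let $u=\epsilon_b(g^x_{c(b)}-g^y_{c(b)})$ on $(b-1,b]$. Then $u$ vanishes off $U\cup V$ and $\int u=\|x-y\|$.

Fix $b_0\in\N$ with $U\cup V\subseteq(0,b_0]$. For a nonempty interval $I\subseteq(0,b_0]$, call the pair $(\kappa,I)$ \emph{good} if $\Phi_\kappa^x=\Phi^y_\kappa=1$ on $I$ and one of the following holds.
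\begin{itemize}
\item The window $\kappa$ is sliding, $I=(a_\kappa,a']$ for an integer $a'$, and $|I\cap(U\cup V)|\le w_\kappa$.
\item The window $\kappa$ is not sliding, $I=J_\kappa\subseteq(b-1,b]$, and $c_\kappa=c(b)$ if $\kappa$ has an index.
\end{itemize}
Let $Q(\kappa,I)$ be the set of all $p_q$, where $q$ is a point equal to or descended from $\kappa$ and $J_q\subseteq I$. This set is nonempty, and disjoint intervals give successive sets. Only finitely many windows occur in good pairs, so we may use induction from children to parents.

Let $(\kappa,I)$ be good, with $\kappa$ not a point. We first find at most $6n_\kappa$ good pairs $(\lambda,I_\lambda)$, with $\lambda$ a child of $\kappa$, such that the $I_\lambda$ are disjoint subintervals of $I$ covering $I\cap(U\cup V)$. If $\kappa$ is not sliding, use its $n_\kappa$ cells.

If $\kappa$ is sliding, write $s=s_\kappa$ and call the measure of the part of a set lying in $U\cup V$ its mass. Say that a unit interval $(b-1,b]\subseteq I$ is large if it is the first one or if its mass $v$ exceeds $s/2$. Its intersection with $U\cup V$ is an initial segment, which we cover by at most $\max\{1,2v/s\}$ cells. The remaining unit intervals form at most $2n_\kappa+1$ runs. Cut each run into consecutive blocks of mass at most $s$, all but the last having mass greater than $s/2$. Pair each block with the sliding child that starts at its left endpoint. This uses at most $(2n_\kappa+1)+(2n_\kappa+1)\le6n_\kappa$ good pairs.

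Repeating this subdivision at unmarked children, we obtain a similar cover by good pairs $(\lambda,I_\lambda)$ in which each $\lambda$ is an heir of $\kappa$. The sets $Q(\lambda,I_\lambda)$ are then $(\cS_{r_\kappa})^{6n_\kappa}$-admissible subsets of $M_\kappa$. This is clear if $r_\kappa=0$. If $r_\kappa>0$, the sets that come from one child are $\cS_{r_\kappa}$-admissible by induction and \eqref{u3}.

We claim that $\|Q(\kappa,I)D\|_-\ge A_\kappa\int_Iu$ for every good pair with $\kappa$ marked. For a point, this follows from the definition of $f$. For a head, (a) and induction give
\[
\|Q(\kappa,I)D\|_-\ge\tau_\kappa\sum_\lambda\|Q(\lambda,I_\lambda)D\|_-\ge A_\kappa\sum_\lambda\int_{I_\lambda}u=A_\kappa\int_Iu.
\]
Apply the claim to the root and $I=(0,b_0]$.
\end{proof}

For the upper estimate, set
\[
W_\kappa=\{t\in U:\Phi^x_\kappa(t)>0\}\cup\{t\in V:\Phi^y_\kappa(t)>0\}.
\]
These sets decrease along branches, and $W_\kappa\subseteq(a_\kappa,\infty)$. If $\kappa$ is not a point and $t\ge0$, then
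\begin{equation}\label{window}
\Bigl|(t,\infty)\cap\bigcup\{W_\lambda:\lambda\text{ is a child of }\kappa,\ a_\lambda\le t\}\Bigr|\le3K_\kappa s_\kappa.
\end{equation}
To see this, note that the children that are not sliding contribute a subset of $(t,t+s_\kappa]$. A number $t'$ contributed by a sliding child either lies in $U$ and satisfies $|U\cap(t,t']|<K_\kappa s_\kappa$, or does the same with $V$ in place of $U$.

A \emph{coloured tree} is an admissible tree whose nodes consist of assigned integers and in which some leaves $E$ have a \emph{colour} $\kappa(E)$. A colour is a marked window, and a leaf coloured by a point $q$ must be $\{p_q\}$. The \emph{region} of a coloured leaf is
\[
R(E)=\begin{cases}W_{\kappa(E)}&\text{if $\kappa(E)$ is a point,}\\ W_{\kappa(E)}\cap(a(\min E),a(\max E)]&\text{if $\kappa(E)$ is a head.}\end{cases}
\]
Leaves with empty region are regarded as uncoloured. A \emph{$\kappa$-leaf} is a leaf whose colour is an heir of $\kappa$. We need two observations.
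\begin{enumerate}
\item[(R1)] The regions of the $\kappa$-leaves are pairwise disjoint subsets of $W_\kappa$, and $R(E)\subseteq(a(\min E),\infty)$.
\item[(R2)] With at most one exception, the $\kappa$-leaves have their minima in $M_\kappa$.
\end{enumerate}
For (R1), note that the heirs of $\kappa$ are either all heads, or all points with pairwise disjoint intervals. For (R2), the maximum of a $\kappa$-leaf is assigned after $\kappa$ is processed, since otherwise its region would be empty. As the leaves are successive, at most one of them also contains an integer assigned earlier.

\begin{lemma}\label{thin}
Let $\kappa$ be a window that is not a point. The regions of an $\cS_{r_\kappa}$-admissible collection of $\kappa$-leaves have total measure at most $4K_\kappa s_\kappa$.
\end{lemma}

\begin{proof}
We use induction on $r_\kappa$. If $r_\kappa=0$, there is at most one leaf, and its colour is a child $\lambda$ of $\kappa$. Apply \eqref{window} with $t=a_\lambda$.

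Suppose that $r_\kappa>0$. Let $F\in\cS_{r_\kappa}$ be the set of minima of the leaves, and let $p=\min F$. Each leaf is a $\lambda$-leaf for exactly one child $\lambda$ of $\kappa$. The children processed before $p$ was assigned have $a_\lambda\le a(p)$. By (R1) and \eqref{window}, their leaves contribute at most $3K_\kappa s_\kappa$ in total.

Now let $\lambda$ be a child processed at a step $j$ after $p$ was assigned. By \eqref{u1} and (R2), the $\lambda$-leaves in the collection split into $m_\lambda+1$ collections that are $\cS_{r_\lambda}$-admissible. By induction and \eqref{u2}, they contribute at most
\[
4(m_\lambda+1)K_\lambda s_\lambda\le2^{-j}s_\kappa.
\]
Summing over $j$ finishes the proof.
\end{proof}

The next lemma says that the redundant layers are harmless.

\begin{lemma}\label{upper}
Let $H$ be measurable with $0\le H\le2\cdot1_{U\cup V}$. If $|D(p_q)|\le A_q\int_{W_q}H$ for every point $q$, then $\|D\|_+\le e^\varepsilon(\int H+2\varepsilon)$.
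\end{lemma}

\begin{proof}
Define the value of a coloured tree by
\[
v(\cT)=\sum_{E\text{ coloured}}t(E)A_{\kappa(E)}\int_{R(E)}H.
\]
Say that $\cT$ is of stage $j\ge1$ if each of its colours is an heir of a head processed in the first $j$ steps. Say that it is of stage $0$ if the root window is its only possible colour. Trees of stage $0$ have value at most $\int H$.

Take an admissible tree with singleton leaves that norms $D$, and colour each leaf $\{p_q\}$ by $q$. The result is of some finite stage and has value at least $\|D\|_+$. It therefore suffices to turn a tree $\cT$ of stage $j\ge1$ into a tree $\cT'$ of stage $j-1$ with
\begin{equation}\label{step}
v(\cT)\le(1+\varepsilon_j)v(\cT')+2\varepsilon_j.
\end{equation}

There is nothing to do unless the window $\kappa$ processed at step $j$ is a head. In that case, drop the subscript $\kappa$ from $\sigma,\delta,\tau,r,m,n$ and $K$. Let $\cT'$ consist of the nodes of $\cT$ with tag greater than $\sigma$. A leaf of $\cT'$ that is not a leaf of $\cT$ is called a \emph{cut node}. Since siblings have equal tags, every leaf of $\cT$ with tag at most $\sigma$ lies below a cut node. Colour the cut nodes by $\kappa$, remove the colours of the surviving $\kappa$-leaves, and keep all other colours. Then $\cT'$ is of stage $j-1$. Three kinds of terms of $v(\cT)$ have to be accounted for.

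First, consider the coloured leaves with tag at most $\sigma$ that are not $\kappa$-leaves. Each is a $\lambda$-leaf for an earlier head $\lambda$. By (R1), \eqref{head} and $\int H\le2$, they contribute at most $\varepsilon_j$.

Second, call a $\kappa$-leaf $E$ \emph{exceptional} in each of the following cases: $t(E)>\sigma$; or $E$ lies below a cut node $G$ and $t(E)>(1+\delta)\tau\,t(G)$; or $E$ is the last $\kappa$-leaf below some cut node. In the first two cases $E$ has a $(\sigma,(1+\delta)\tau)$-short history. The cut nodes also have such histories. So the minima of the exceptional leaves form a union of two short sets. By (b) and (R2), these leaves split into $2m+1$ collections that are $\cS_r$-admissible. By Lemma \ref{thin} and \eqref{head}, they contribute at most
\[
\frac{A_\kappa}{\tau}\cdot2\cdot(2m+1)\cdot\frac{4K}{n}\le24A_\kappa K\delta=\varepsilon_j.
\]

Third, consider the remaining $\kappa$-leaves below a given cut node $G$. Their regions are disjoint subsets of $W_\kappa\cap(a(\min G),a(\max G)]=R(G)$. This is immediate when the colours are heads. When they are points, such a leaf $\{p_q\}$ is followed below $G$ by another $\kappa$-leaf $\{p_{q'}\}$, and $J_q$ ends no later than $a_{q'}$. Hence these leaves contribute at most
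\[
(1+\delta)\tau\,t(G)\,\frac{A_\kappa}{\tau}\int_{R(G)}H.
\]
This is $1+\delta$ times the contribution of $G$ to $v(\cT')$. As $\delta\le\varepsilon_j$, \eqref{step} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
The lower estimate is Lemma \ref{lower}. Put $\Delta=\max_c|g_c^x-g_c^y|$. If $0<\|x_b\|\le\|y_b\|$, then
\[
\int_{b-1}^b\Delta=\Bigl\|x_b-\frac{\|x_b\|}{\|y_b\|}y_b\Bigr\|+\|y_b\|-\|x_b\|\le3\|x_b-y_b\|.
\]
If $x_b=0$, the integral is $\|y_b\|$. By symmetry, $\int\Delta\le3\|x-y\|$. The same formulas give $\int\Delta=\|x-y\|$ when $x,y\in\ell^1$.

Next we compare $\Phi^x_q$ with $\Phi^y_q$. Let $O_1$ be the set of $t\in V$ such that
\[
\varepsilon|U\cap(a,t]|>|V\cap(a,t]|\quad\text{for some }a\in[0,t).
\]
Each $t\in O_1$ lies in an open interval $I$ with $|V\cap I|<\varepsilon|U\cap I|$. A compact subset of $O_1$ is covered by finitely many such intervals, no three of which have a common point. Therefore $|O_1|\le2\varepsilon|U|\le\varepsilon$. Define $O_2$ by exchanging $U$ and $V$, and let $O=O_1\cup O_2$.

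Suppose that $t\in(U\cap V)\setminus O$. For every $a<t$, the numbers $|U\cap(a,t]|$ and $|V\cap(a,t]|$ agree up to the factor $1/\varepsilon$. So if $\kappa$ is sliding and its parent $\pi$ was processed at step $j$, then
\[
|\varphi^x_\kappa(t)-\varphi^y_\kappa(t)|\le\frac{\log(1/\varepsilon)}{\log K_\pi}=\varepsilon_j.
\]
The windows on a branch have distinct parents. It follows that $|\Phi_q^x(t)-\Phi^y_q(t)|\le\varepsilon$ for every point $q$.

Consequently, with $H=\min\{2,\ \Delta+1_O+\varepsilon1_{U\cap V}\}$, we have
\[
|\Phi_q^xg^x_{c_q}-\Phi^y_qg^y_{c_q}|\le H\,1_{W_q}\quad\text{for every point }q.
\]
Since $\int H\le\int\Delta+3\varepsilon$, Lemma \ref{upper} gives the upper estimate.
\end{proof}

We pass from balls to the whole space by the usual gluing over dyadic annuli; compare \cite{R,Ba}.

\begin{proposition}\label{global}
Assume $(*)$ and let $M\in[\N]$. There are a map $F:Z\to c_{00}$ with values supported in $M$ and an absolute constant $C$ such that
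\[
\|F(x)-F(y)\|_-\ge\tfrac13\|x-y\|-C,\qquad\|F(x)-F(y)\|_+\le C\|x-y\|+C.
\]
\end{proposition}

\begin{proof}
By density, it is enough to define $F$ on the finitely supported vectors. Split $M$ into a singleton $\{p\}$ and infinite sets $N_k$, $k\ge0$. Rescaling Proposition \ref{ball} gives maps $f_k$, defined for $\|x\|\le2^{k+2}$ and with values supported in $N_k$, such that $f_k(0)=0$ and
\[
\|f_k(x)-f_k(y)\|_-\ge\|x-y\|,\qquad\|f_k(x)-f_k(y)\|_+\le4\|x-y\|+1.
\]
Choose $2^{2-k}$-Lipschitz functions $\chi_k:[0,\infty)\to[0,1]$ that equal $1$ on $[2^{k-1},2^{k+1}]$ and vanish off $(2^{k-2},2^{k+2})$. Set
\[
F(x)=\|x\|e_p+\sum_k\chi_k(\|x\|)f_k(x).
\]
At most eight values of $k$ contribute to $F(x)-F(y)$. Since $\|f_k(\cdot)\|_+\le2^{k+5}$, each contributes at most $132\|x-y\|+1$. This gives the upper estimate.

For the lower estimate, we may assume that $\|y\|\le\|x\|$ and $2^k\le\|x\|<2^{k+1}$ for some $k\ge0$. If $\|y\|\ge2^{k-1}$, restriction to $N_k$ gives $\|F(x)-F(y)\|_-\ge\|x-y\|$. Otherwise the $p$th coordinate of $F(x)-F(y)$ is $\|x\|-\|y\|\ge\|x-y\|/3$.
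\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Lemma \ref{star} and Proposition \ref{global}. For the second, rescale the last part of Proposition \ref{ball} by the factor $2$, and replace each vector of the unit ball by a nearby finitely supported one.
\end{proof}

\noindent\emph{Remark.} The additive error cannot be removed when the target is reflexive, since a bi-Lipschitz embedding could be differentiated to give a linear one. Some hypothesis on $X$ is also needed. Indeed, Tsirelson's space $T[(2^{-n},\cS_n)_{n=1}^\infty]$ has finite cotype, while a coarse Lipschitz embedding of $Z$ forces uniform copies of $\ell^\infty_n$ by Ribe's theorem; see \cite{BL}. We do not claim that $(\dagger)$ is necessary in Theorem \ref{main}.

\section{Spaces constructed with Schreier families or logarithmic weights}

For $T[(\theta_n,\cS_n)_{n=1}^\infty]$, Theorem \ref{main} takes the following form. It applies in particular when $\theta_n^{1/n}\to1$.

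\begin{theorem}\label{sch}
Let $(\theta_n)$ be a nonincreasing null sequence in $(0,1)$ with $\theta_{m+n}\ge\theta_m\theta_n$ for all $m,n$. If $\lim_m\limsup_n\theta_{m+n}/\theta_n>0$, then $Z$ admits a coarse Lipschitz embedding into the span of every subsequence of the basis of $T[(\theta_n,\cS_n)_{n=1}^\infty]$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$ be smaller than the limit. For each $l$ there is $n$ with $\theta_{n+l}>\varepsilon\theta_n$, and then $\gamma(\varepsilon,n+l)<n$. Hence $(\dagger)$ holds.
\end{proof}

Put $L(n)=\log_2(n+1)$, so that $S=T[(1/L(n),\cA_n)_{n\ge2}]$. The definition of $GM$ involves a very sparse set $\Lambda$ of lengths of special functionals, denoted by $K$ in \cite{GM}. For $S$, take $\Lambda=\emptyset$. For $n\ge2$, let $\theta_n=L(n)^{-1/2}$ if $n\in\Lambda$, and $\theta_n=1/L(n)$ otherwise. We need only the following properties, which both spaces have.
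\begin{enumerate}
\item[(P1)] $\Lambda\cap[\log N,2^N]=\emptyset$ for infinitely many $N$.
\item[(P2)] The basis is normalized and bimonotone, and $\|x\|\ge L(n)^{-1}\sum_{i=1}^n\|E_ix\|$ for all intervals $E_1<\dots<E_n$.
\item[(P3)] The space is normed by the coordinate functionals together with certain functionals of norm at most $1$ of the form $c\sum_{i=1}^nx_i^*$. Here $n\ge2$, $0<c\le\theta_n$, and the $x_i^*$ have norm at most $1$ and are supported on successive intervals.
\item[(P4)] For every $N$, every block subspace contains a normalized finitely supported $x$ such that $\sum_{i=1}^n\|E_ix\|\le6$ whenever $n\le N$ and $E_1<\dots<E_n$ are intervals.
\end{enumerate}
The first three come from the definitions. The fourth is the standard estimate for $\ell^1$-averages with constant $2$ \cite[Lemmas 3 and 4]{GM}.

Let $\|\cdot\|_-$ be the norm of $S$ and $\|\cdot\|_+$ the norm of $T[(\theta_n,\cA_{4n})_{n\ge2}]$.

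\begin{lemma}\label{logstar}
This pair of norms satisfies $(*)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $\delta$, and let $N$ be a large integer as in (P1). Take $r=0$, $M=M'$, $\tau=1/L(N)$ and $n=\lfloor N/6\rfloor$. Then (a) holds.

For $h=(n_1,\dots,n_s)$, let $P(h)=\prod_i4n_i$. The reciprocals $1/P(h)$, summed over the histories of any pairwise disjoint nodes of an admissible tree, add up to at most $1$. So (b) holds with $m$ equal to the maximum of $P(h'h'')$ over the $(\sigma,(1+\delta)\tau)$-short histories.

The factor $P(h')$ is bounded in terms of $\sigma$. If $\theta_{h''}>(1+\delta)/L(N)$, then $h''$ has length $O(\log L(N))$. Any entry $k\in\Lambda$ of $h''$ satisfies $L(k)<L(N)^2\le N$, so $k<\log N$ by (P1). Since $L$ is submultiplicative, the product of the other entries is at most $(N+1)^{1/(1+\delta)}$. Hence
\[
m\le C_\sigma(4\log N)^{O(\log L(N))}(N+1)^{1/(1+\delta)}=o\bigl(N/L(N)\bigr).
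\]
Thus $m\le\delta\tau n$ when $N$ is large.
\end{proof}

The next lemma is a version of the familiar basic inequality for rapidly increasing sequences; see \cite{AT}. We include the short proof.

\begin{lemma}\label{ris}
Every block subspace of $S$ or of $GM$ contains a block sequence $(x_k)$ such that $\|a\|_-\le\|\sum_ka_kx_k\|\le8\|a\|_+$ for all $a\in c_{00}$.
\end{lemma}

\begin{proof}
Choose $N_1<N_2<\dots$ and $x_1<x_2<\dots$ so that $x_k$ satisfies (P4) for $N_k$ and $\|x_k\|_{\ell^1}\le2^{-k}L(N_{k+1})^{1/2}$. The lower estimate follows from (P2) by induction on the size of the support of $a$. For the upper estimate, we show by induction on the size of the finite set $J$ that
\begin{equation}\label{basic}
\Bigl\|\sum_{k\in J}a_kx_k\Bigr\|\le2\|Ja\|_{c_0}+6\|Ja\|_+.
\end{equation}

Coordinate functionals give at most $\|Ja\|_{c_0}$. Let $x^*=c\sum_{i=1}^nx^*_i$ be as in (P3), with intervals $E_1<\dots<E_n$. Let $J_i$ consist of the $k\in J$ for which $\operatorname{supp}x_k$ meets $E_i$ and none of the other intervals. Let $J_0$ consist of those for which it meets at least two. Then $J_0$ has fewer than $n$ elements.

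If $i\ge1$ and $J_i\ne\emptyset$, choose $k_i\in J_i$ with $|a_{k_i}|$ maximal, and split $J_i$ as $J_i'<\{k_i\}<J_i''$. The inductive hypothesis for $J_i\setminus\{k_i\}$ gives
\[
\Bigl|x^*\Bigl(\sum_{k\in J_i}a_kx_k\Bigr)\Bigr|\le6\theta_n\bigl(\|J_i'a\|_++|a_{k_i}|+\|J_i''a\|_+\bigr).
\]
For $k\in J_0$, we have $|x^*(x_k)|\le6\theta_n$ if $n\le N_k$, and $|x^*(x_k)|\le2^{-k}$ if $N_{k+1}<n$. At most one $k$ falls under neither case, and for it $|x^*(x_k)|\le1$.

The sets $J_i'$, $\{k_i\}$, $J_i''$ and the singletons of $J_0$, with empty sets omitted, can be arranged as at most $4n$ successive subsets of $J$. Adding the estimates gives \eqref{basic}.
\end{proof}

\begin{theorem}\label{gm}
The space $Z$, and in particular $\ell^1$, admits a coarse Lipschitz embedding into every infinite dimensional closed subspace of $S$ and of $GM$.
\end{theorem}

\begin{proof}
Such a subspace contains an isomorphic copy of a block subspace. By Lemma \ref{logstar}, Proposition \ref{global} applies. Compose its map $F$ with the map $a\mapsto\sum_ka_kx_k$ of Lemma \ref{ris}.
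\end{proof}

We end by showing that $Z$ coarsely contains a large class of spaces. Localizing a vector by a uniformly continuous probability measure is in the spirit of Kalton's good partitions \cite{K}. The final summation over scales is the usual one, as in \cite{O}.

\begin{proposition}\label{cotype}
Every Banach space $Y$ with an unconditional basis and finite cotype embeds coarsely into $Z$.
\end{proposition}

\begin{proof}
After renorming, $Y'=\mathbb R\oplus_1Y$ has a normalized $1$-unconditional basis $(y_n)$ with $y_1=(1,0)$. By Odell and Schlumprecht \cite[Theorem 2.1 and its proof]{OS}, there is a support preserving uniform homeomorphism $\Theta$ from the unit sphere of $Y'$ onto that of $\ell^1$. Let $T_n$ be the projection onto $[y_i]_{i>n}$. For $x\in Y'$ with $x(1)=1$, put
\[
z(x)=\sum_n(1-\|T_nx\|)^+\min\{|x(n)|,1\}\,y_n.
\]
Restricting to $n\ge n_0$, where $n_0$ is the first index with $\|T_{n_0}x\|\le1/2$, shows that $\|z(x)\|\ge1/4$. If $\|x-x'\|\le1$, only indices with $\|T_nx\|<2$ occur in $z(x)$ or $z(x')$. On these indices the vector $\sum_n\min\{|x(n)|,1\}y_n$ has norm at most $3$. Hence $\|z(x)-z(x')\|\le4\|x-x'\|$. So $\mu(x)=|\Theta(z(x)/\|z(x)\|)|$ is a probability vector that depends uniformly continuously on $x$, and $\mu_n(x)>0$ implies $\|T_nx\|<1$.

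Let $\pi_k(t)=(1-|t-k|)^+$ for $k\ge0$, and let $V_{n,k}$ be a finite $1$-net in the ball of radius $k+1$ of $[y_i]_{i\le n}$. Define
\[
G(x)=\Bigl(\mu_n(x)\,\pi_k(\|x\|)\,\bigl((3-\|x-v\|)^+\bigr)_{v\in V_{n,k}}\Bigr)_{n,k}\in\Bigl(\bigoplus_{n,k}\ell^\infty(V_{n,k})\Bigr)_{\ell^1}.
\]
This map is uniformly continuous and bounded by $3$. Whenever $\mu_n(x)\pi_k(\|x\|)>0$, some $v\in V_{n,k}$ is within distance $2$ of $x$. Therefore $\|x-x'\|\ge5$ implies $\|G(x)-G(x')\|\ge1$.

Regard $G$ as a map on $Y$ through $y\mapsto(1,y)$. Choose $R_j\to\infty$ so that $\|G(y/R_j)-G(y'/R_j)\|\le2^{-j}$ whenever $\|y-y'\|\le j$. Then $\widetilde G(y)=(G(y/R_j)-G(0))_{j\ge1}$ takes values in an $\ell^1$-sum of finite dimensional spaces, and
\[
\#\{j:5R_j\le\|y-y'\|\}\le\|\widetilde G(y)-\widetilde G(y')\|\le6\|y-y'\|+1.\qedhere
\]
\end{proof}

\begin{corollary}
Let $E$ be an infinite dimensional closed subspace of $S$ or of $GM$, or the closed span of a subsequence of the basis of a mixed Tsirelson space satisfying $(\dagger)$. Then every Banach space with an unconditional basis and finite cotype embeds coarsely into $E$. In particular, $E$ coarsely contains $\ell^2$ and $L^p[0,1]$ for $1<p<\infty$.
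\end{corollary}

\begin{thebibliography}{99}
\bibitem{AA} D. E. Alspach and S. A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992).
\bibitem{AD} S. A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.
\bibitem{ADKM} S. A. Argyros, I. Deliyanni, D. N. Kutzarova and A. Manoussakis, \emph{Modified mixed Tsirelson spaces}, J. Funct. Anal. \textbf{159} (1998), 43--109.
\bibitem{ADM} S. A. Argyros, I. Deliyanni and A. Manoussakis, \emph{Distortion and spreading models in modified mixed Tsirelson spaces}, Studia Math. \textbf{157} (2003), 199--236.
\bibitem{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.
\bibitem{AT} S. A. Argyros and S. Todorcevic, \emph{Ramsey Methods in Analysis}, Birkh\"auser, 2005.
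\bibitem{Ba} F. Baudier, \emph{Metrical characterization of super-reflexivity and linear type of Banach spaces}, Arch. Math. \textbf{89} (2007), 419--429.
\bibitem{BLS} F. Baudier, G. Lancien and Th. Schlumprecht, \emph{The coarse geometry of Tsirelson's space and applications}, J. Amer. Math. Soc. \textbf{31} (2018), 699--717.
\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol. 1}, Amer. Math. Soc., 2000.
\bibitem{Br} B. M. Braga, \emph{Asymptotic structure and coarse Lipschitz geometry of Banach spaces}, Studia Math. \textbf{237} (2017), 71--97.
\bibitem{G} I. Gasparis, \emph{A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. \textbf{129} (2001), 759--764.
\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.
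\bibitem{JLS} W. B. Johnson, J. Lindenstrauss and G. Schechtman, \emph{Banach spaces determined by their uniform structures}, Geom. Funct. Anal. \textbf{6} (1996), 430--470.
\bibitem{K} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.
\bibitem{KL} D. Kutzarova and P.-K. Lin, \emph{Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2059--2068.
\bibitem{LT} D. H. Leung and W.-K. Tang, \emph{$\ell^1$-spreading models in mixed Tsirelson space}, Israel J. Math. \textbf{143} (2004), 223--238; arXiv:math/0303375.
\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. \textbf{173} (1994), 259--281.
\bibitem{O} M. I. Ostrovskii, \emph{Coarse embeddability into Banach spaces}, Topology Proc. \textbf{33} (2009), 163--183.
\bibitem{R} M. Ribe, \emph{Existence of separable uniformly homeomorphic nonisomorphic Banach spaces}, Israel J. Math. \textbf{48} (1984), 139--147.
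\bibitem{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991), 81--95.
\end{thebibliography}
\end{document}
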